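\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Nullspaces and determinants for a class of skew-symmetric
Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $A(n,k,x)$ be the skew-symmetric Toeplitz matrix of order $n$ with
$1$ on the first $k$ superdiagonals and $-x$ on the others. We show that
over every field, the nullity of $A(n,k,0)$ is the distance from $n$ to
the nearest integer of the form $2\sum_{b=1}^k\lfloor b\theta\rfloor$
with $\theta\ge0$, and we give a basis of the nullspace. Evans, Greene,
and Van Veen conjectured that for even $n$, this nullity is the
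multiplicity of $x=0$ as a zero of $\det A(n,k,x)$. We prove the
conjecture in full, extend it to every zero of the determinant, and
evaluate the coefficient of the lowest power of $x$. We also find the
nullity of $A(n,k,x)$ for every integer $x$.
\end{abstract}

\section{Introduction}

For positive integers $n,k$, let $A(n,k,x)$ be the $n\times n$
skew-symmetric matrix whose $(a,b)$ entry is $1$ when $0<b-a\le k$ and
$-x$ when $b-a>k$. For example,
\[
A(4,2,x)=\left[\begin{array}{cccc}
0&1&1&-x\\ -1&0&1&1\\ -1&-1&0&1\\ x&-1&-1&0
\end{array}\right].
\]
Such matrices give the payoffs in integer choice games \cite{EW}. Write
$D(n,k,x)$ for the determinant of $A(n,k,x)$, and $N(n,k)$ for the
nullity of the band matrix $A(n,k):=A(n,k,0)$.

Evans, Greene, and Van Veen \cite{EGV} showed that the graph of
$n\mapsto N(n,k)$ is a chain of triangles, a shape related to results on
Toeplitz matrices over finite fields \cite{PW}. Their main theorem
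\cite[Theorem 7.5]{EGV} lists the apexes. As they note in
\cite[Section 8]{EGV}, it does not express the nullity as a function of
$n$. They conjectured that for even $n$, the zero $x=0$ of $D(n,k,x)$ has
multiplicity $N(n,k)$. They checked this for $n\le150$ and proved it for
$k\ge(n-2)/2$, a range in which $N(n,k)\le2$. We know of no later
progress on the conjecture.

The purpose of this paper is to give a formula for the nullity and to
prove the conjecture, with an exact coefficient. Both results are
expressed through a single fraction. Arrange the fractions $a/b$ with
$a\ge1$ and $1\le b\le k$, reduced or not, in nondecreasing order.
Let $j/q$ be the value, in lowest terms, of the $\lceil n/2\rceil$-th
of them. We call $j/q$ the \emph{slope} of $(n,k)$. Put
\[
\sigma(\theta):=\sum_{b=1}^k\lfloor b\theta\rfloor .
\]

In Section 2, we use the slope to construct a polynomial $p(z)$.
Theorem 3.2 shows that over every field, shifts of $p$ form a basis of
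the nullspace of $A(n,k)$, and that
\begin{equation}\label{eq:dist}
N(n,k)=\min_{\theta\ge0}\,|n-2\sigma(\theta)|,
\end{equation}
the minimum being attained at $\theta=j/q$ or just below it. In
particular, the triangles occur in the order of the Farey fractions.
The proof uses none of the results of \cite{EGV}, but we take from that
paper the idea of following residues modulo $k$ and $k+1$ alternately.

In Section 4, we prove the conjecture in a stronger form. Theorem 4.2
states that for even $n$, all zeros of $D(n,k,x)$ are real, and the
multiplicity of \emph{each} zero $x_0$ equals the nullity of
$A(n,k,x_0)$. The tool here is a reduction of Toeplitz Pfaffians due to
Gordon \cite{G}.

Theorem 5.2, our main result, states that for all $k$ and all even $n$,
with $N=N(n,k)$,
\begin{equation}\label{eq:main}
D(n,k,x)=j^N(2k+1)^{N-2}(2k+1-2qN)^2\,x^N+O(x^{N+1}).
\end{equation}
The coefficient is nonzero, since $2k+1-2qN$ is odd. For example,
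$(16,4)$ has slope $1/1$ and $N=4$, so \eqref{eq:main} explains the term
$81x^4$ observed in \cite{EGV}.

Section 6 treats nonzero $x$. Theorem 6.3 gives the nullity of
$A(n,k,x)$ for every integer $x$, and indeed for every rational $x$ apart
from $4k$ values in $[-3/2,-1/2]$.

Applications appear in Section 7. We compute $N(n,k)$ in $O(\log^2k)$
arithmetic operations, whereas the algorithm in \cite{EGV} searches a
graph with $k$ edges. We show that the percentages in
\cite[Theorems 8.1, 8.2]{EGV} hold on short intervals. Finally, we treat
the symmetric analogue of $A(n,k)$ for odd $k$; formulas for even $k$
were given in \cite{EGV2}.

\section{The polynomial $p(z)$}

Fix $k$. Intervals of indices or exponents are intervals of integers, and
$\{t\}$ is the fractional part of $t$. We identify a column vector
$(v_0,\dots,v_{n-1})^T$ with the polynomial $v(z)=\sum v_iz^i$. The
\emph{support} of a Laurent polynomial is the set of exponents that occur
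in it. Define
\begin{gather*}
P(z):=\frac{(1-z^k)(1-z^{k+1})}{1-z}=z^k\sum_{b=1}^k(z^{-b}-z^b),\\
W:=[0,k-1]\cup[n+k,n+2k-1].
\end{gather*}

\begin{lem}
Over any field, $v\mapsto Pv$ maps the nullspace of $A(n,k)$ bijectively
onto the space of polynomials that are supported on $W$ and divisible by
both $1-z^k$ and $1-z^{k+1}$.
\end{lem}

\begin{proof}
For $0\le i<n$, the $i$-th entry of $A(n,k)v$ is
$\sum_{b=1}^k(v_{i+b}-v_{i-b})$, the coefficient of $z^{i+k}$ in $Pv$.
The result follows because $P$ has degree $2k$ and is the least common
multiple of $1-z^k$ and $1-z^{k+1}$.
\end{proof}

For real $\theta>0$ and $r\in\mathbb Z$, write
$h(r)=\lfloor r\theta\rfloor$ and $\sigma=\sigma(\theta)$, and define
\[
U(r):=\sum_{b=1}^k\bigl(h(r-b)-h(r)\bigr),\quad
V(r):=\sum_{b=1}^k\bigl(h(r-k+b)-h(r-k)\bigr).
\]

\begin{lem}
For every integer $r$,
\begin{align}
V(r)-U(r)&=(k+1)\bigl(h(r)-h(r-k)\bigr),\label{eq:k1}\\
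V(r)-U(r+1)&=k\bigl(h(r+1)-h(r-k)\bigr),\label{eq:k0}\\
U(r)&=-\sigma-\#\bigl\{b\in[1,k]:\{b\theta\}>\{r\theta\}\bigr\},
\label{eq:U}\\
V(r)&=\sigma+\#\bigl\{b\in[1,k]:\{b\theta\}+\{(r-k)\theta\}\ge1\bigr\}.
\label{eq:V}
\end{align}
\end{lem}

\begin{proof}
The first two identities follow by cancelling common terms. For the third,
$h(r)-h(r-b)-h(b)$ is $1$ if $\{b\theta\}>\{r\theta\}$ and $0$ otherwise.
For the fourth, $h(r-k+b)-h(r-k)-h(b)$ is $1$ if
$\{b\theta\}+\{(r-k)\theta\}\ge1$ and $0$ otherwise.
\end{proof}

By \eqref{eq:U}, $U$ records the order of the fractional parts
$\{b\theta\}$. The connection between such orderings and Farey fractions
goes back to S\'os and Sur\'anyi; see \cite{BKPT}.

For the rest of this section, let $\theta=j/q$ in lowest terms, with
$j\ge1$ and $1\le q\le k$, and put $f:=\lfloor k/q\rfloor$. Then
$\sigma\ge1$, and $U$ and $V$ have period $q$. Let $\UU$ and $\VV$ be
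their sets of values.

\begin{lem}
The sets $\UU$ and $\VV$ each have $q$ elements, and
\[
\UU\subset[-\sigma-k+f,-\sigma],\quad \min\UU=-\sigma-k+f,\quad
\VV\subset[\sigma,\sigma+k-f].
\]
Let $m$ be $k$ or $k+1$. The elements of $\UU$ are incongruent modulo $m$,
and distinct elements of $\UU+m\mathbb Z$ differ by at least $f$.
\end{lem}

\begin{proof}
As $b$ runs through $[1,k]$, the number $\{b\theta\}$ takes each of the
values $0,1/q,\dots,(q-1)/q$ at least $f$ times, and it takes the value
$0$ exactly $f$ times. With \eqref{eq:U} and \eqref{eq:V}, this gives the
displayed statements. It also shows that the distance between any two of
$U(0),\dots,U(q-1)$ lies in $[f,k-f]$, which gives the assertions about
$m$. Finally, $|\VV|=q$ by \eqref{eq:k1}.
\end{proof}

Define
\[
F(z):=\sum_{r=0}^{q-1}\bigl(z^{U(r)}-z^{V(r)}\bigr),\quad
X(z):=\frac{F(z)}{1-z^k},\quad Y(z):=\frac{F(z)}{1-z^{k+1}}.
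\]
By \eqref{eq:k1}, \eqref{eq:k0}, and periodicity, $X$ and $Y$ are Laurent
polynomials with integer coefficients. Set
\[
p(z):=z^{\sigma-f}\bigl(X(z)-Y(z)\bigr).
\]
Since $X-Y=z^kF/P$, we have $Pp=z^{\sigma+k-f}F$. By Lemma 2.3, $Pp$ has
constant term $1$ and is supported on
\begin{equation}\label{eq:supp}
[0,k-f]\cup[2\sigma+k-f,\,2\sigma+2k-2f].
\end{equation}
Hence $p\in\mathbb Z[z]$, $p(0)=1$, and $\deg p\le2\sigma-2f$.

For example, if $k=8$ and $\theta=1/3$, then $f=2$, $\sigma=9$,
$\VV=-\UU=\{9,12,15\}$, and
\begin{equation}\label{eq:ex}
p=1-z+z^3-z^4+z^6-z^7+z^8-z^{10}+z^{11}-z^{13}+z^{14}.
\end{equation}

\section{Determination of the nullspace of $A(n,k)$}

We begin with the nonsingular matrices. A matrix of order $0$ is
understood to have determinant $1$.

\begin{lem}
For every real $\theta>0$, the matrix $A(2\sigma(\theta),k)$ is
nonsingular over every field.
\end{lem}

\begin{proof}
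Since $\sigma$ is a right-continuous step function, we may take $\theta$
irrational. By \eqref{eq:U}, $U(0)=-\sigma-k$, and $U(1),\dots,U(k)$ is
an ordering of $W_-:=[-\sigma-k+1,-\sigma]$. For $0\le r<k$, the
condition in \eqref{eq:V} reads $\{b\theta\}\ge\{(k-r)\theta\}$. Thus
$V(0),\dots,V(k-1)$ is an ordering of $W_+:=[\sigma+1,\sigma+k]$.

Let $v$ be a null vector, and write $z^{-\sigma-k+1}Pv=\sum g(a)z^a$. By
Lemma 2.1, $g$ vanishes outside $W_-\cup W_+$, and it sums to zero over
every residue class modulo $k$ or $k+1$. Such a class meets each of
$W_-$, $W_+$ at most once. Hence by \eqref{eq:k1} and \eqref{eq:k0},
\begin{align*}
g(U(r+1))&=-g(V(r)),\qquad 0\le r<k,\\
g(V(r))&=-g(U(r)),\qquad 1\le r<k.
\end{align*}
The class of $V(0)$ modulo $k+1$ contains $U(0)=-\sigma-k$, so it misses
$W_-$. Therefore $g(V(0))=0$. It follows in turn that $g$ vanishes at
$U(1),V(1),U(2),\dots,U(k)$, so $v=0$.
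\end{proof}

From now on, $\theta=j/q$ is the slope of $(n,k)$, and the notation of
Section 2 refers to this $\theta$. In the list of fractions defining the
slope, $\sigma$ terms are at most $\theta$, and $f$ of them equal
$\theta$. Thus
\begin{equation}\label{eq:block}
2\sigma-2f<n\le2\sigma,
\end{equation}
and the two bounds are consecutive values of the function
$t\mapsto2\sigma(t)$, $t>0$. Define
\[
e:=n-2\sigma+f,\qquad \I:=[0,f-1]\cap[e,e+f-1].
\]

\begin{thm}
Let $n,k\ge1$. Over every field, the polynomials $z^ip(z)$, $i\in\I$, form
a basis of the nullspace of $A(n,k)$. In particular,
\begin{equation}\label{eq:N}
N(n,k)=f-|e|=\min(2\sigma-n,\ n-2\sigma+2f),
\end{equation}
so that \eqref{eq:dist} holds. Moreover, deleting from $A(n,k)$ the rows
and columns indexed by $\I$ leaves a matrix $A'$ of determinant $1$.
\end{thm}

\begin{proof}
Let $i\in\I$. Since $0\le i\le e+f-1$, the polynomial $z^ip$ has degree at
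most $n-1$. Since also $e\le i\le f-1$, it follows from \eqref{eq:supp}
that $z^iPp$ is supported on $W$. By Lemma 2.1, we have found
$|\I|=f-|e|$ null vectors. They are independent because $p(0)=1$.

The matrix $A(m+1,k)$ is obtained from $A(m,k)$ by adjoining a row and a
column. This raises the rank by $0$, $1$, or $2$, so it changes the nullity
by at most $1$. By Lemma 3.1, the nullity is $0$ for $m=2\sigma-2f$ and
for $m=2\sigma$. Hence for $m=n$ it is at most the minimum in
\eqref{eq:N}, and our null vectors form a basis.

Let $M$ be the $n\times n$ matrix whose $i$-th column is $z^ip$ for
$i\in\I$ and $z^i$ for $i\notin\I$. It is triangular with diagonal entries
$1$. In $M^TA(n,k)M$, the rows and columns indexed by $\I$ vanish, and the
others form $A'$. This matrix has rank $n-|\I|$ modulo every prime, so
$\det A'=\pm1$. Since $A'$ is skew-symmetric, $\det A'=1$.
\end{proof}

For example, $(16,8)$ has slope $1/3$, so the nullspace of $A(16,8)$ has
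the basis $p$, $zp$, with $p$ as in \eqref{eq:ex}. In general, the apexes
listed in \cite[Theorem 7.5]{EGV} are the points
\[
\bigl(2\sigma(j/q)-\lfloor k/q\rfloor,\ \lfloor k/q\rfloor\bigr),\qquad
1\le j\le q\le k,\quad \gcd(j,q)=1.
\]
For $k=50$ we have $\sigma(4/11)=441$, which gives the apex $(878,4)$
mentioned in \cite[Section 7]{EGV}.

Two qualitative features of Theorem 3.2 have known explanations. The
nullspace of a square Toeplitz matrix is always spanned by shifts of one
vector \cite{HR}. That the rank does not depend on the field can also be
deduced from Bouchet's unimodularity theorem for circle graphs \cite{B}.

\section{The zeros of $D(n,k,x)$}

In this section, $n=2\nu$ is even. Let $J=J_n$ be the matrix with entries
$\sgn(b-a)$, so that
\begin{equation}\label{eq:pencil}
A(n,k,x)=A(n,k)-x\bigl(J-A(n,k)\bigr)=J-(1+x)\bigl(J-A(n,k)\bigr).
\end{equation}
For a complex skew-symmetric Toeplitz matrix $T=(t_{b-a})$ of order $2\nu$,
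let $G(T)$ be the symmetric $\nu\times\nu$ matrix with entries
\[
G(T)_{ab}=t_{|a-b|+1}+t_{|a-b|+3}+\dots+t_{a+b-1},\qquad 1\le a,b\le\nu.
\]
Gordon \cite[Lemma 1]{G} showed that $\det G(T)$ is the Pfaffian of $T$.
Since we need nullities as well, we prove the underlying congruence.

\begin{lem}
We have $\det T=(\det G(T))^2$, and the nullity of $T$ is twice the nullity
of $G(T)$.
\end{lem}

\begin{proof}
Index the coordinates by $[1-\nu,\nu]$, so that vectors become Laurent
polynomials. Then $u^TTv=\ell(u(1/z)v(z))$, where $\ell$ is the linear
functional with $\ell(z^d)=t_d$. Note that $\ell$ annihilates Laurent
polynomials invariant under $z\mapsto1/z$. Put
\[
w_a:=z^{a-1}+z^{a-3}+\dots+z^{1-a}=\frac{z^a-z^{-a}}{z-z^{-1}}.
\]
The basis $w_1,zw_1,w_2,zw_2,\dots,w_\nu,zw_\nu$ is obtained from
$1,z,z^{-1},z^2,\dots,z^\nu$ by a triangular matrix with diagonal entries
$1$. Since $\ell(w_aw_b)=0$, the form $u^TTv$ vanishes on the span of the
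$w_a$ and on the span of the $zw_a$. Also
\[
w_aw_b=w_{|a-b|+1}+w_{|a-b|+3}+\dots+w_{a+b-1},\qquad \ell(zw_c)=t_c,
\]
so $\ell(zw_aw_b)=G(T)_{ab}$. Thus $T$ is congruent, by a matrix of
determinant $\pm1$, to
$\left(\begin{smallmatrix}0&G(T)\\-G(T)&0\end{smallmatrix}\right)$.
\end{proof}

\begin{thm}
Let $n$ be even and $k\ge1$. There is a symmetric integer matrix $H$ of
order $n/2$ such that
\[
D(n,k,x)=\det\bigl(I-(1+x)H\bigr)^2.
\]
All zeros of $D(n,k,x)$ are real, and for every $x_0\in\mathbb C$, the
order of vanishing of $D(n,k,x)$ at $x_0$ equals the nullity of
$A(n,k,x_0)$.
\end{thm}

\begin{proof}
We have $G(J)_{ab}=\min(a,b)$. Thus $G(J)=LL^T$, where $L$ has entries $1$
on and below the diagonal and $0$ above it. The matrix
\[
H:=L^{-1}\,G\bigl(J-A(n,k)\bigr)\,(L^{-1})^T
\]
is symmetric and integral, and by \eqref{eq:pencil},
\[
G(A(n,k,x))=L\bigl(I-(1+x)H\bigr)L^T.
\]
Lemma 4.1 now gives the formula for $D(n,k,x)$. By the spectral theorem,
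$H$ is diagonalizable with real eigenvalues $\lambda_1,\dots,\lambda_\nu$.
Hence the order of vanishing at $x_0$ is twice the number of $i$ with
$(1+x_0)\lambda_i=1$. By Lemma 4.1, so is the nullity of $A(n,k,x_0)$.
\end{proof}

The case $x_0=0$ is the conjecture of \cite{EGV}. Taking $x=-1$ shows that
$\det J_n=1$ for even $n$.

\section{The lowest term of $D(n,k,x)$}

To find the coefficient of the lowest power of $x$, we must evaluate the
form $J$ on the nullspace of $A(n,k)$. This requires the central
coefficients of $p(z)p(1/z)$. Write $\bar g(z)=g(1/z)$ and
$p\bar p=\sum_d\rho_dz^d$.

\begin{lem}
We have $\rho_0=(2k+1)j-2qj$, and $\rho_d=-2qj$ for $0<|d|<f$.
\end{lem}

\begin{proof}
By \eqref{eq:k0} and Lemma 2.3, $X=\sum_{s\in\X}z^s$, where $\X$ is the
disjoint union of the $q$ nonempty progressions
\[
U(r+1),\ U(r+1)+k,\ \dots,\ V(r)-k.
\]
Likewise $Y=\sum_{t\in\Y}z^t$, where $\Y$ is the disjoint union of the $q$
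nonempty progressions
\[
U(r),\ U(r)+(k+1),\ \dots,\ V(r)-(k+1).
\]
The sum of $h(r+1)-h(r)$ over any $q$ consecutive integers is $j$. Hence
\eqref{eq:k0} and \eqref{eq:k1} give
\begin{equation}\label{eq:sizes}
|\X|=(k+1)j,\qquad |\Y|=kj.
\end{equation}
Lemma 2.3 also yields the following two facts.

\smallskip
(A) Both $\X$ and $\Y$ contain $\UU$, and their other elements lie
strictly between $\max\UU$ and $\min\VV$.

(B) Distinct elements of $\X\cup\VV$ differ by at least $f$, and so do
distinct elements of $\Y\cup\VV$.
\smallskip

Write $X\bar Y=\sum_d m_dz^d$. Multiplying $z^kX=X-F$ by
$z^{-k-1}\bar Y=\bar Y-\bar F$, we obtain
\begin{equation}\label{eq:key}
\sum_d(m_d-m_{d+1})z^d=(1-z^{-1})X\bar Y=X\bar F+F\bar Y-F\bar F.
\end{equation}
By (B), none of the three products on the right contains $z^d$ for
$0<|d|<f$. By (A), their constant terms are $q$, $q$, and $2q$. Thus
$m_d=m_{d+1}$ for $|d|<f$.

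To find $m_0$, sum the coefficients in \eqref{eq:key} over $d\ge0$. For
$X\bar F$, this counts the pairs $(s,u)\in\X\times\UU$ with $s\ge u$, less
the pairs $(s,v)\in\X\times\VV$ with $s\ge v$. By (A), the result is
$q|\X|-\binom q2$. In the same way, $F\bar Y$ gives
$\binom{q+1}2-q|\Y|$. The product $F\bar F$ is invariant under
$z\mapsto1/z$, vanishes at $z=1$, and has constant term $2q$, so it gives
$q$. Therefore
\[
m_0=q|\X|-\binom q2+\binom{q+1}2-q|\Y|-q=qj,
\]
and $m_d=qj$ for $|d|<f$. Since
$p\bar p=X\bar X+Y\bar Y-X\bar Y-\bar XY$, the lemma follows from (B) and
\eqref{eq:sizes}.
\end{proof}

For example, \eqref{eq:ex} has $\rho_0=11$ and $\rho_1=-6$.

\begin{thm}
Let $n$ be even and $k\ge1$. Let $j/q$ be the slope of $(n,k)$, and let
$N=N(n,k)$, as given by \eqref{eq:N}. Then the term of lowest degree in
$D(n,k,x)$ is
\[
j^N(2k+1)^{N-2}(2k+1-2qN)^2\,x^N.
\]
\end{thm}

\begin{proof}
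By \eqref{eq:N}, $N$ is even and $N\le f$. If $N=0$, the assertion is that
$\det A(n,k)=1$, which is contained in Theorem 3.2. Assume that $N\ge2$.

Let $M$ be as in the proof of Theorem 3.2, and list the indices in $\I$
first. By \eqref{eq:pencil},
\[
M^TA(n,k,x)M=\begin{pmatrix}-xC&-xE\\ xE^T&A'-xE'\end{pmatrix}
\]
for constant matrices $C$, $E$, $E'$, where $C_{ab}=(z^ap)^TJ(z^bp)$ for
$a,b\in\I$. Factoring $-x$ from the first $N$ rows and using $\det A'=1$,
we obtain
\begin{equation}\label{eq:DC}
D(n,k,x)=x^N\det C+O(x^{N+1}).
\end{equation}

Suppose that $d=b-a>0$, so that $d<f$. Since $\rho_{-c}=\rho_c$,
Lemma 5.1 gives
\[
C_{ab}=\sum_c\rho_c\sgn(c+d)=\sum_{-d<c\le d}\rho_c=(2k+1)j-4qjd.
\]
Put $\alpha=(2k+1)j$ and $\beta=4qj$, and let $u=(1,\dots,1)^T$ and
$t=(1,2,\dots,N)^T$. Since $C$ is skew-symmetric, we have shown that
\[
C=\alpha J_N-\beta(ut^T-tu^T)
=\alpha J_N-\beta\begin{pmatrix}u&t\end{pmatrix}
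\begin{pmatrix}t^T\\-u^T\end{pmatrix}.
\]
One checks directly that $J_N^{-1}u=(-1,1,\dots,-1,1)^T$, so
$t^TJ_N^{-1}u=N/2$. As $J_N^{-1}$ is skew-symmetric,
\[
\begin{pmatrix}t^T\\-u^T\end{pmatrix}J_N^{-1}
\begin{pmatrix}u&t\end{pmatrix}
=\begin{pmatrix}N/2&0\\0&N/2\end{pmatrix}.
\]
Using $\det J_N=1$ and the identity $\det(I-RS)=\det(I-SR)$, we conclude
that
\[
\det C=\alpha^N\Bigl(1-\frac{\beta N}{2\alpha}\Bigr)^2
=j^N(2k+1)^{N-2}(2k+1-2qN)^2.
\]
This is nonzero, so the theorem follows from \eqref{eq:DC}.
\end{proof}

For example, $D(16,8,x)$ begins with $25x^2$, in agreement with
\cite[(9.1), (9.4)]{EGV}. For even $k$, the pair $(k^2,k)$ has slope $1/1$
and $N=k$, so $D(k^2,k,x)$ begins with $(2k+1)^{k-2}x^k$.

\section{Nullities of $A(n,k,x)$ for nonzero $x$}

In this section $n$ has either parity, and nullities are taken over
$\mathbb C$. For $i\in\I$, let $Z_i\subset W$ be the support of $z^iPp$.
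It is a translate of $\UU\cup\VV$. The sets $Z_i$ are disjoint, since
$\I\subset[0,f-1]$ and distinct elements of $\UU\cup\VV$ differ by at
least $f$. A residue class modulo $k$ or $k+1$ contains at most two points
of $W$. Thus by \eqref{eq:k0} and \eqref{eq:k1}, each $Z_i$ is the
intersection of $W$ with a union of $q$ classes modulo $k$, and also with
a union of $q$ classes modulo $k+1$.

\begin{lem}
If $Z\subset W$ meets every class modulo $k$ and every class modulo $k+1$
in an even number of points, then $Z$ is a union of some of the $Z_i$.
\end{lem}

\begin{proof}
Over $\mathbb F_2$, the polynomial $\sum_{a\in Z}z^a$ is divisible by
$1-z^k$ and $1-z^{k+1}$. By Lemma 2.1 and Theorem 3.2, it is a sum of some
of the $z^iPp$, whose nonzero integer coefficients are all $\pm1$.
\end{proof}

Let $\K$ be the space of complex polynomials that are supported on $W$ and
divisible by $(1+z^k)(1+z^{k+1})$.

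\begin{lem}
If $j$ is even, then $\dim\K\ge N(n,k)$. If $j$ is odd, then $\K=0$.
\end{lem}

\begin{proof}
First let $j$ be even, so that $(-1)^{h(r)}$ has period $q$. By
\eqref{eq:k1} and \eqref{eq:k0},
\[
F^*:=\sum_{r=0}^{q-1}\bigl((-1)^{h(r)}z^{U(r)}-(-1)^{h(r-k)}z^{V(r)}\bigr)
\]
is divisible by $1+z^{k+1}$ and by $1+z^k$, which are coprime. For
$i\in\I$, the polynomial $z^{i+\sigma+k-f}F^*$ has support $Z_i$. These
are $N(n,k)$ independent elements of $\K$.

Now suppose that $\K$ has a nonzero element. Its coefficients have
alternating sum zero along each class modulo $k$ or $k+1$, so its support
meets each class in $0$ or $2$ points. By Lemma 6.1, the support contains
some $Z_i$. Shift the polynomial so that $Z_i$ becomes $\UU\cup\VV$, and
call the coefficients $g(a)$. By \eqref{eq:k1} and \eqref{eq:k0},
\begin{align*}
g(V(r))&=-(-1)^{h(r)-h(r-k)}g(U(r)),\\
g(U(r+1))&=-(-1)^{h(r+1)-h(r-k)}g(V(r)).
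\end{align*}
Hence $g(U(r+1))=(-1)^{h(r+1)-h(r)}g(U(r))$, and so
$g(U(q))=(-1)^jg(U(0))$. Since $U(q)=U(0)$ and $g(U(0))\ne0$, the integer
$j$ is even.
\end{proof}

\begin{thm}
Let $n,k\ge1$, and let $\epsilon\in\{0,1\}$ be the residue of $n$
modulo $2$.

{\rm(A)} The nullity of $A(n,k,-2)$ is $N(n,k)$ if $j$ is even, and
$\epsilon$ if $j$ is odd.

{\rm(B)} The nullity of $A(n,k,x)$ is $\epsilon$ unless $x=-1+1/\lambda$
for a totally real algebraic integer $\lambda$ with
$0<|\lambda|\le2k+1$. In particular, it is $\epsilon$ for every integer
$x\ne0,-2$.
\end{thm}

\begin{proof}
A skew-symmetric matrix has even rank, so a nullity that is at most $1$
equals $\epsilon$. If the nullity is at least $2$, there is a nonzero null
vector $v$ with $v(1)=0$.

Write any vector with $v(1)=0$ as $v=(1-z)s$, where $s$ is supported on
$[0,n-2]$. The $i$-th entries of $A(n,k)v$ and $Jv$ are
$s_{i+k}+s_{i-k-1}-s_i-s_{i-1}$ and $-s_i-s_{i-1}$. By
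\eqref{eq:pencil}, $A(n,k,x)v=0$ if and only if
\begin{equation}\label{eq:rec}
(1+x)(s_{i+k}+s_{i-k-1})=s_i+s_{i-1},\qquad 0\le i<n.
\end{equation}

For $x=-2$, this says that $(1+z^k)(1+z^{k+1})s\in\K$. Thus the null
vectors with $v(1)=0$ form a space isomorphic to $\K$. Since
$A(n,k,-2)\equiv A(n,k)\pmod2$, Theorem 3.2 over $\mathbb F_2$ shows that
the nullity of $A(n,k,-2)$ is at most $N(n,k)$. Now (A) follows from
Lemma 6.2.

For (B), suppose that the nullity is at least $2$. Then $A(n+\epsilon,k,x)$
is singular, so by Theorem 4.2, $x\ne-1$ and $\lambda=1/(1+x)$ is an
eigenvalue of a symmetric integer matrix. Take $s\ne0$ satisfying
\eqref{eq:rec}, and put $w=(1+z)s$, which is supported on $[0,n-1]$. Then
\eqref{eq:rec} becomes
\[
\sum_{d=-k}^k(-1)^{k-d}w_{i+d}=\lambda w_i,\qquad 0\le i<n.
\]
Choosing $i$ with $|w_i|$ maximal gives $|\lambda|\le2k+1$.
\end{proof}

The only rational values not settled by Theorems 3.2 and 6.3 are the $4k$
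numbers $-1+1/m$ with $m\in\mathbb Z$, $2\le|m|\le2k+1$. We have no formula
at these values, or at the irrational values excluded in (B). We do not
know whether the nullity can exceed $2$ when $x\ne0,-2$.

\section{Applications of the formula for the nullspace}

\begin{thm}
For $k\ge2$, the nullity $N(n,k)$ can be computed with $O(\log^2k)$
arithmetic operations on integers.
\end{thm}

\begin{proof}
Write $\sigma_k$ for the function $\sigma$. Since
\begin{equation}\label{eq:shift}
\sigma_k(t+1)=\sigma_k(t)+k(k+1)/2,
\end{equation}
we may assume by \eqref{eq:dist} that $1\le n\le k^2+k$. Use bisection to
find the least integer $a\in[1,k^2]$ with $2\sigma_k(a/k^2)\ge n$. The slope
is then the only fraction with denominator at most $k$ in
$((a-1)/k^2,a/k^2]$, so
\[
N(n,k)=\min\bigl(2\sigma_k(a/k^2)-n,\ n-2\sigma_k((a-1)/k^2)\bigr).
\]
This requires $O(\log k)$ values of $\sigma_k$. For coprime positive $c,d$
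and $m=\lfloor kc/d\rfloor$, counting the lattice points of
$[1,k]\times[1,m]$ on each side of the line of slope $c/d$ through the
origin gives the classical relation
\[
\sigma_k(c/d)+\sigma_m(d/c)=km+\lfloor k/d\rfloor .
\]
With \eqref{eq:shift}, this computes each required value in $O(\log k)$
steps of the Euclidean algorithm.
\end{proof}

The limits in the next theorem were found in
\cite[Theorems 8.1, 8.2]{EGV} for a full period of length $k^2+k$.

\begin{thm}
Fix an integer $m\ge0$. For each $k$, choose any $\Lambda=\Lambda(k)$
consecutive positive integers $n$, where $\Lambda/(k\log k)\to\infty$. As
$k\to\infty$, the proportion of these $n$ with $N(n,k)=m$ tends to
$3/\pi^2$ if $m=0$, and to $3(m^{-2}+(m+1)^{-2})/\pi^2$ if $m\ge1$.
\end{thm}

\begin{proof}
The integers $n$ with slope $j/q$ form the block \eqref{eq:block}. By
\eqref{eq:N}, the nullity $0$ occurs once in each block. A nullity $m\ge1$
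occurs twice if $q\le k/(m+1)$, once if $k/(m+1)<q\le k/m$, and not at all
otherwise.

Every $n$ in the block satisfies $|n-(k^2+k)j/q|\le4k$. Hence the blocks
that meet the chosen set are those whose slopes lie in a certain real
interval of length $\delta=\Lambda/(k^2+k)+O(1/k)$. All but at most two of
them lie inside the set. By M\"obius inversion, this interval contains
$\delta\phi(q)+O(\tau(q))$ reduced fractions with denominator $q$, where
$\tau$ is the divisor function. For fixed $c\ge1$, the sum over $q\le k/c$
is
\[
\delta\Bigl(\frac{3k^2}{\pi^2c^2}+O(k\log k)\Bigr)+O(k\log k)
=\Bigl(\frac3{\pi^2c^2}+o(1)\Bigr)\Lambda.
\]
Apply this with $c=1$ if $m=0$, and with $c=m$ and $c=m+1$ otherwise.
\end{proof}

Finally, let $S(n,k)$ be the symmetric matrix obtained from $A(n,k)$ by
replacing each entry $-1$ by $1$.

\begin{thm}
Let $k$ be odd, and let $j/q$ be the slope of $(n,k)$. If $j$ is even, then
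$S(n,k)$ has nullity $N(n,k)$. If $j$ is odd, then $S(n,k)$ has nullity at
most $1$, and it is nonsingular when $qn$ is even.
\end{thm}

\begin{proof}
Put $Q=(1+z+\dots+z^{k-1})(1+z^{k+1})$. As in Lemma 2.1, $S(n,k)v=0$ if and
only if $Qv$ is supported on $W$. For $v=(1-z)s$, we have
$Qv=(1-z^k)(1+z^{k+1})s$. Since $k$ is odd, the substitution $z\mapsto-z$
shows that the null vectors with $v(1)=0$ form a space isomorphic to $\K$.
Also $S(n,k)\equiv A(n,k)\pmod2$, so the nullity is at most $N=N(n,k)$.
Lemma 6.2 now gives everything except the last assertion.

Let $j$ be odd and $qn$ even, and suppose that $v\ne0$ is a rational null
vector. Then $v(1)\ne0$. The coefficients of $Qv$ have the same sum
$c=2v(1)$ over every class modulo $k$. Delete from $Qv$ the terms with
exponents in $\bigcup Z_i$, and call the result $g$. By the description of
$Z_i$ at the start of Section 6, $g$ is still divisible by $1+z^{k+1}$. Its
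coefficients sum to $c$ over $k-qN$ classes modulo $k$, and to $0$ over the
others. Since $N\equiv n\pmod2$, the number $k-qN$ is odd, so $g\ne0$.

Scale $v$ so that the coefficients of $g$ are integers with no common
factor. Then $c$ is an integer. As $1+z^{k+1}$ divides $g$, the number
$g(1)=(k-qN)c$ is even, so $c$ is even. The exponents of the odd
coefficients of $g$ therefore form a nonempty set that satisfies the
hypothesis of Lemma 6.1 but misses every $Z_i$. This is a contradiction.
\end{proof}

For odd $k$, Theorem 7.3 leaves only the choice between nullities $0$ and
$1$ when $j$, $q$, and $n$ are all odd.

\end{document}
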